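\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
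\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bond}{\mathfrak{b}}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\lsleq}{\trianglelefteq}
\newcommand{\lsgeq}{\trianglerighteq}
\newcommand{\lsgneq}{\vartriangleright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}

\title{A valuative characterization of LS algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Lakshmibai-Seshadri (LS) algebra has, for each maximal chain of its poset, exactly one positive valuation with the standard values along the chain, and that the minimum of these valuations recovers the standard monomial theory. Conversely, a quasi-valuation degenerating an algebra to the discrete LS algebra, for a single linearization of the poset, always comes from an LS algebra structure. It follows that every normal Seshadri stratification is balanced, and that the algebraic and geometric chain valuations of a Schubert variety are equal.
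\end{abstract}

\maketitle

\section{Introduction}

\subsection{The case of LS algebras of flag type}
An LS algebra over a poset with bonds $(S,\leq,\bond)$ is a graded algebra $A$ with a basis $x_\pi$ indexed by the LS paths $\pi\in\Q^S$, subject to straightening relations. Chiriv\`\i\ introduced this notion in \cite{Ch}, as a generalization of the Hodge algebras of \cite{DEP} that covers the coordinate rings of all Schubert varieties.

Building on the study of Grassmannians in \cite{FL}, Chiriv\`\i, Fang and Littelmann showed in \cite{CFL1} how to read such a structure in terms of valuations. For each maximal chain $\calC$ in $S$ they construct a positive valuation $\nu_\calC$ with values in $\Q^\calC$ such that $\nu_\calC(x_\sigma)=\sigma$ for $\sigma\in\calC$. They then prove that the quasi-valuation $\nu=\min_\calC\nu_\calC$ satisfies $\nu(x_\pi)=\pi$ for all LS paths \cite[Theorems 5.1, 5.4 and 5.6]{CFL1}.

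Their result assumes that $A$ is \emph{of flag type}, and this consists of two conditions. First, $A$ has an effective system of weights, that is, a multigrading in which no other monomial has the same degree and weight as a power $x_\sigma^r$. Second, the natural quotients $A/I_\tau$, $\tau\in S$, are all domains. Both the construction and the estimate of the valuations in \cite{CFL1} depend on the weights.

\subsection{The geometric approach}
For a variety with a Seshadri stratification, valuations $\calV_\calC$ and a quasi-valuation are defined in \cite{CFL2} by successive orders of vanishing. Here no weights are needed, but the strata must be irreducible and smooth in codimension one. The image of the quasi-valuation is a fan of monoids, which depends in general on a linearization of the poset. When it does not, the stratification is called \emph{balanced} (see \cite{CFL3}).

The closest comparison of the two theories is in \cite{CFL4}. It is shown there that a balanced stratification of LS-type gives an LS algebra with the same quasi-valuation, and that an LS algebra with the so-called regular quotient property comes from such a stratification. So each direction requires an additional hypothesis.

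\subsection{From flag type to arbitrary LS algebras}
Our first result removes every hypothesis on the LS algebra and adds uniqueness. Since $A$ may have zero divisors, valuations are allowed to take the value $\infty$. The orders $\leq^t$ and $\lsleq$ on $\Q^S$ are recalled in Section~\ref{sec:comb}.

\begin{theoremA}
Let $A$ be an LS algebra over a field.
\begin{itemize}
\item[(a)] For each maximal chain $\calC$ there is exactly one positive valuation $\nu_\calC:A\to\Q^\calC\cup\{\infty\}$ such that $\nu_\calC(x_\sigma)=\sigma$ for all $\sigma\in\calC$.
\item[(b)] Its value group is the lattice generated by the LS paths supported in $\calC$, its leaves are at most one-dimensional, and $\nu_\calC^{-1}(\infty)$ is a minimal prime of $A$. In particular, if $A$ is a domain then $\nu_\calC$ is finite on $A\setminus\{0\}$.
\item[(c)] For every LS path we have $\nu_\calC(x_\pi)\lsgeq\pi$, with equality if and only if $\supp\pi\subseteq\calC$.
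\item[(d)] For every linearization of $S$, the map $\nu=\min_\calC\nu_\calC$ sends $\sum c_\pi x_\pi$ to $\min\{\pi\mid c_\pi\neq0\}$, and $\gr_\nu(A)$ is the discrete LS algebra.
\end{itemize}
\end{theoremA}

Example~\ref{ex:quartic} gives an LS algebra which is a domain, has no effective system of weights and is singular in codimension one, so that neither \cite{CFL1} nor \cite{CFL2} applies to it. Even so, $\nu_\calC$ is always computed by orders of vanishing along a flag of subvarieties, and the bonds are always vanishing multiplicities (Proposition~\ref{prop:flag}).

\subsection{From quasi-valuations to LS algebras}
Our second result shows that the conclusion of Theorem A characterizes LS algebras.

\begin{theoremB}
Let $(S,\leq,\bond)$ be a poset with bonds, let $\leq^t$ be one linearization of $S$, and let $A=\bigoplus_{r\geq0}A_r$ be a commutative graded algebra over a field. The following are equivalent:
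\begin{itemize}
\item[(i)] $A$, with its given grading, is an LS algebra over $(S,\leq,\bond)$;
\item[(ii)] there is a quasi-valuation $\nu$ on $A$ with values in $(\Q^S,\leq^t)$ such that $\nu(A_r\setminus\{0\})$ is the set of LS paths of degree $r$ for all $r$, and $\gr_\nu(A)$ is isomorphic to the discrete LS algebra as a $\Q^S$--graded algebra.
\end{itemize}
Moreover, every $\nu$ as in \textup{(ii)} is the quasi-valuation of Theorem A for a suitable path basis.
\end{theoremB}

The definition of an LS algebra imposes an inequality on the straightening relations for all linearizations at once. The content of Theorem B is that one linearization suffices, after a triangular change of basis.

We prove Theorem A for arbitrary finite posets and fans of monoids (Theorem~\ref{thm:main}), and the converse for all saturated fans (Theorem~\ref{thm:converse}). The converse fails without saturation (Example~\ref{ex:three}).

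The valuation $\nu_\calC$ is obtained by localizing a Rees algebra at a generic point of its special fibre. This is a higher rank version of the construction of Rees valuations \cite{Rees}, whose use for degenerations goes back to Knutson \cite{Kn} and is also central in \cite{CFL2}. The local argument adapts the admissible expansions of Jonsson--Musta\c{t}\u{a} \cite{JM} and Musta\c{t}\u{a}--Nicaise \cite{MN}. The weights of \cite{CFL1} are replaced by a maximum principle (Lemma~\ref{lem:max}).

\subsection{Application to Seshadri stratifications and Schubert varieties}
In Section~\ref{sec:appl} we deduce that a Seshadri stratification which is normal for one linearization is balanced. So the hypothesis ``balanced'' can be deleted from the result of \cite{CFL4} recalled above. Further, uniqueness shows that $\nu_\calC=\calV_\calC$ for every Schubert variety and every maximal chain. This answers the question at the end of the introduction of \cite{CFL1}.

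\section{Combinatorics of LS Paths and Fans of Monoids}\label{sec:comb}

In this section we fix the orders used in the paper and the index sets of our bases.

\subsection{Orders}
Let $(S,\leq)$ be a finite non-empty poset. We identify $S$ with the standard basis of $\Q^S$. A \emph{linearization} is a total order $\leq^t$ on $S$ refining $\leq$. It makes $\Q^S$ a totally ordered group: $a<^tb$ if $b-a$ is positive at the $\leq^t$--largest element of its support. We write $a\lsleq b$ if $a\leq^tb$ for all linearizations. By \cite[Lemma 2.7]{CFL1},
\begin{equation}\label{eq:order}
a\lsleq b\iff b-a\text{ is positive at every $\leq$--maximal element of }\supp(b-a).
\end{equation}
If $\calC$ is a chain, all these orders agree on $\Q^\calC$, and there we simply write $\leq$. The symbol $\infty$ is larger than every element of $\Q^S$ for each of the orders.

\subsection{Fans of monoids}
Fix positive integers $\deg\sigma$, for $\sigma\in S$, and extend $\deg$ linearly to $\Q^S$. The following terminology is borrowed from \cite{CFL2}.

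\begin{definition}
A \emph{fan of monoids} is a set $\Gamma$ with $S\subseteq\Gamma\subseteq\Q^S_{\geq0}$ such that
\begin{itemize}
\item[(1)] every $a\in\Gamma$ has integral degree and totally ordered support,
\item[(2)] $\Gamma(\calC)=\Gamma\cap\Q^\calC$ is a finitely generated monoid for each maximal chain $\calC$.
\end{itemize}
Let $L_\calC$ be the group generated by $\Gamma(\calC)$. The fan is \emph{saturated} if $\Gamma(\calC)=L_\calC\cap\Q^\calC_{\geq0}$ for all $\calC$.
\end{definition}

The set $\Gamma_r$ of elements of degree $r$ is finite. For $a,b\in\Gamma$, we have $a+b\in\Gamma(\calC)$ if and only if both $a$ and $b$ are in $\Gamma(\calC)$.

\begin{lemma}\label{lem:orders}
\begin{itemize}
\item[(a)] If $a\in\Q^S_{\geq0}$, $e\in\Gamma$ and $a\lsleq e$, then $\rho\leq\max\supp e$ for all $\rho\in\supp a$.
\item[(b)] For each $a\in\Gamma$ there is a linearization $\leq^s$ such that, for $b\in\Gamma$, $a\leq^sb$ implies $a\lsleq b$.
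\end{itemize}
\end{lemma}
\begin{proof}
(a) Otherwise $e$ vanishes on $S_{\geq\rho}$, and a maximal element of $\supp a\cap S_{\geq\rho}$ violates \eqref{eq:order}.

(b) Order the elements $\rho\in S$ first by the number of $\tau\in\supp a$ with $\tau\leq\rho$, and break ties by any linearization. This gives a linearization $\leq^s$. Since $\supp a$ is a chain, for $\tau\in\supp a$ the relation $\tau<^s\rho$ implies $\tau<\rho$. Now let $a<^sb$ and let $\rho$ be the $\leq^s$--largest element of $\supp(b-a)$. If $b(\tau)<a(\tau)$, then $\tau\in\supp a$ and $\tau<^s\rho$. Hence $\tau<\rho$, so $\tau$ is not maximal in $\supp(b-a)$. We conclude by \eqref{eq:order}.
\end{proof}

\subsection{LS paths}
A \emph{poset with bonds} $(S,\leq,\bond)$ is a graded poset, with a least and a greatest element, whose covering relations carry positive integers $\bond(\sigma,\tau)$. One requires that the greatest common divisor of these integers is the same along all maximal chains of any given interval. We denote by $\ell$ the length function and by $N$ the length of $S$, and we set $\deg\sigma=1$ for all $\sigma$. For a maximal chain $\calC:\sigma_0<\cdots<\sigma_N$ consider the lattice
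\[
L_\calC=\Big\{a\in\Q^\calC\ \Big|\ \deg a\in\Z,\ \ \bond(\sigma_{j-1},\sigma_j)\sum_{i\geq j}a(\sigma_i)\in\Z\ \text{ for }1\leq j\leq N\Big\}.
\]
An \emph{LS path} is a non-negative element of some $L_\calC$. By the condition on bonds, it then lies in $L_\calC$ for every maximal chain $\calC$ containing its support. So the set $\LS$ of LS paths is a saturated fan of monoids.

A monomial $\pi_1\cdots\pi_r$ in paths of degree one is \emph{standard} if $\max\supp\pi_i\leq\min\supp\pi_{i+1}$ for all $i$. Each $\pi\in\LS_r$ is the sum of the factors of a unique standard monomial, its \emph{canonical form} (see \cite[Section 2.2]{CFL1}).

\section{LS Algebras and Straightening Bases}\label{sec:algebras}

Here we restate the straightening relations in a form that makes sense for any fan of monoids $\Gamma$ and for one linearization at a time. Let $\K$ be a field, let $A=\bigoplus_{r\geq0}A_r$ be a commutative graded $\K$--algebra, and put $A_+=\bigoplus_{r>0}A_r$.

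\begin{definition}
Let $\leq^t$ be a linearization. A \emph{$t$--basis} of $A$ is a basis $(x_a)_{a\in\Gamma}$ with $x_0=1$ and $x_a\in A_{\deg a}$ such that
\begin{equation}\label{eq:straight}
x_ax_b\in c_{a,b}\,x_{a+b}+\sum_{e>^ta+b}\K x_e\qquad\text{for all }a,b\in\Gamma.
\end{equation}
Here $c_{a,b}\in\K^*$ if $a+b\in\Gamma$, and the first term is absent otherwise. We call the $c_{a,b}$ the \emph{leading coefficients}. A \emph{straightening basis} is a basis which is a $t$--basis for every linearization.
\end{definition}

By induction, a relation of the form \eqref{eq:straight} holds for any number of factors. Fix a finite set $\calG\subseteq\Gamma\setminus\{0\}$ containing generators of all the $\Gamma(\calC)$. Write each $a\in\Gamma$ as a sum of elements $g\in\calG$, and let $m_a$ be the corresponding monomial in the $x_g$. Then $m_a\in\K^*x_a+\sum_{e>^ta}\K x_e$. Inverting this triangular system in each degree, we get
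\begin{equation}\label{eq:triang}
x_a\in\sum_{e\geq^ta,\ \deg e=\deg a}\K m_e.
\end{equation}
In particular the elements $x_g$, $g\in\calG$, generate $A$.

For a straightening basis and $\tau\in S$, let $I_\tau$ be the span of the $x_a$ with $\supp a\not\subseteq S_{\leq\tau}$. By Lemma~\ref{lem:orders}(a) it is an ideal, and the remaining $x_a$ give a straightening basis of $A/I_\tau$ over $S_{\leq\tau}$.

Now let $(S,\leq,\bond)$ be a poset with bonds. Given elements $x_\pi\in A_1$ for $\pi\in\LS_1$, define $x_\pi$ for all $\pi\in\LS$ as the product over the canonical form of $\pi$. Following \cite{Ch} and \cite[Definition 3.1]{CFL1}, $A$ is an \emph{LS algebra} with \emph{path basis} $(x_\pi)$ if these elements form a basis of $A$, and \eqref{eq:straight} holds with leading coefficient $1$ for all $a,b\in\LS_1$ and all linearizations. The \emph{discrete} LS algebra is the one where $x_ax_b=x_{a+b}$ if $a+b\in\LS$, and $x_ax_b=0$ otherwise.

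\begin{lemma}\label{lem:LS}
A path basis is a straightening basis with all leading coefficients equal to $1$. Conversely, let $(y_\pi)_{\pi\in\LS}$ be a straightening basis with all leading coefficients equal to $1$. Then the standard monomials $x_\pi$ in its elements of degree one form a path basis, and $x_\pi\in y_\pi+\sum_{e\lsgneq\pi}\K y_e$.
\end{lemma}
\begin{proof}
The first claim says that the straightening relations in degree two imply those in all degrees. This is \cite[Proposition 8]{Ch}, restated as (LS2') and (LS3') in \cite[Section 3]{CFL1}. For the converse, the formula for $x_\pi$ follows from \eqref{eq:straight}. So the transition matrix is unitriangular for $\lsleq$, and so is its inverse. Hence $(x_\pi)$ is a basis satisfying \eqref{eq:straight} with leading coefficients $1$.
\end{proof}

\section{Valuations and Monomial Expansions}\label{sec:val}

We state our conventions on valuations and prove the local lemma needed to construct them. Fix a linearization $\leq^t$.

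\begin{definition}
A \emph{valuation} is a map $w:A\to\Q^S\cup\{\infty\}$ such that $w(0)=\infty$, $w(\K^*)=0$ and
\[
w(f+g)\geq^t\min\{w(f),w(g)\},\qquad w(fg)=w(f)+w(g).
\]
It is \emph{non-negative} if $w\geq^t0$ on $A$, and \emph{positive} if $w>^t0$ on $A_+$. For a \emph{quasi-valuation} we only ask $w(fg)\geq^tw(f)+w(g)$, but we require $w$ to be finite on $A\setminus\{0\}$. The \emph{leaves} of $w$ are the spaces $\{w\geq^t\gamma\}/\{w>^t\gamma\}$ for $\gamma\in\Q^S$, and their direct sum is the algebra $\gr_w(A)$.
\end{definition}

In \cite{CFL1} positivity is phrased in terms of non-invertible elements. We understand these to be homogeneous, since $w(f)>^t0$ forces $w(1+f)=0$.

A $t$--basis defines the \emph{lowest term map}
\[
\nu^t\Big(\sum c_ax_a\Big)=\min\nolimits_{\leq^t}\{a\mid c_a\neq0\},\qquad\nu^t(0)=\infty.
\]
It is immediate from \eqref{eq:straight} that $\nu^t$ is a quasi-valuation. The algebra $\bar A=\gr_{\nu^t}(A)$ has a basis $(\bar x_a)_{a\in\Gamma}$ with $\bar x_a\bar x_b=c_{a,b}\bar x_{a+b}$ if $a+b\in\Gamma$, and $\bar x_a\bar x_b=0$ otherwise. What has to be proved is that $\nu^t$ is a minimum of valuations, and that these are determined by the elements $x_\sigma$, $\sigma\in S$.

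The next lemma is a finite variant of the admissible expansions in \cite[Section 2.4]{MN}.

\begin{lemma}\label{lem:expansion}
Let $H$ be a finitely generated submonoid of $\{\gamma\in\Q^S\mid\gamma\geq^t0\}$ and let $(R,\fm)$ be a Noetherian local ring. Let $\gamma\mapsto z^\gamma$ be a homomorphism from $H$ to the multiplicative monoid of $R$ such that the $z^\gamma$, $\gamma\neq0$, generate $\fm$. Then each $f\in R$ is a finite, possibly empty, sum $\sum u_\gamma z^\gamma$ with distinct exponents and invertible coefficients.
\end{lemma}
\begin{proof}
There is a linear form $h$ taking positive integer values on $H\setminus\{0\}$: give the elements of $S$ weights that grow fast enough along $\leq^t$, and clear denominators. Let $\fa_n$ be the ideal generated by the $z^\gamma$ with $h(\gamma)\geq n$. Then $\fa_0=R$ and $\fm\fa_n\subseteq\fa_{n+1}$, and each power of $\fm$ contains some $\fa_n$.

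By induction on $n$ we choose elements $v_\gamma$, each zero or invertible, such that
\[
f\equiv\sum_{h(\gamma)<n}v_\gamma z^\gamma\pmod{\fa_n}\qquad\text{for all }n.
\]
Indeed, modulo $\fa_{n+1}$ the remainder is a combination of the finitely many $z^\gamma$ with $h(\gamma)=n$, and the terms with coefficient in $\fm$ can be dropped.

Let $E=\{\gamma\mid v_\gamma\neq0\}$. By Dickson's lemma there is a finite subset $E_0\subseteq E$ with $E\subseteq E_0+H$. Let $\fc$ be the ideal generated by the $z^\gamma$, $\gamma\in E_0$. For $\gamma\in E\setminus E_0$ we have $z^\gamma\in\fm\fc$. So $f-\sum_{E_0}v_\gamma z^\gamma$ lies in $\fm\fc+\fa_n$ for all large $n$, hence in $\fm\fc$ by Krull's intersection theorem. Thus $f=\sum_{E_0}u_\gamma z^\gamma$ with $u_\gamma\in v_\gamma+\fm$.
\end{proof}

\section{Valuations for Arbitrary LS Algebras}\label{sec:main}

This section contains the proof of Theorem A. We first construct the valuations, using only one linearization. Then we prove an estimate valid for any valuation, and we derive uniqueness from it.

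\subsection{Existence of positive valuations}
Let $(x_a)_{a\in\Gamma}$ be a $t$--basis of $A$ and let $\calC$ be a maximal chain. By \eqref{eq:straight}, the set
\[
\Sigma_\calC=\{f\in A\mid\nu^t(f)\in\Gamma(\calC)\}
\]
is closed under multiplication.

\begin{theorem}\label{thm:exist}
There is a positive valuation $\nu_\calC$ on $A$ with the following properties.
\begin{itemize}
\item[(a)] For $f\neq0$ we have $\nu_\calC(f)\geq^t\nu^t(f)$, with equality if and only if $f\in\Sigma_\calC$.
\item[(b)] For each $f\in A$ there is $p\in\Sigma_\calC$ with $pf\in\Sigma_\calC\cup\{0\}$, and then
\[
\nu_\calC(f)=\nu^t(pf)-\nu^t(p).
\]
In particular $\nu_\calC$ is the only valuation that agrees with $\nu^t$ on $\Sigma_\calC$.
\item[(c)] The value group of $\nu_\calC$ is $L_\calC$, its leaves are at most one-dimensional, and $\nu_\calC^{-1}(\infty)$ is a minimal prime.
\end{itemize}
\end{theorem}
\begin{proof}
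\emph{Step 1: the Rees algebra.} In the group algebra $\bigoplus_{\gamma\in\Q^S}Az^\gamma$ consider the $\Q^S$--graded subalgebra
\[
\calR=\bigoplus_{\gamma\in\Q^S}\{f\in A\mid\nu^t(f)\geq^t\gamma\}\,z^{-\gamma}.
\]
It contains $A$. Setting $\xi_a=x_az^{-a}$, the elements $z^\gamma\xi_a$ with $\gamma\geq^t0$ and $a\in\Gamma$ form a $\K$--basis of $\calR$. Those with $\gamma>^t0$ span an ideal $\fn$, and $\calR/\fn=\bar A$.

Let $\bar\fq\subseteq\bar A$ be the ideal spanned by the $\bar x_a$ with $a\notin\Gamma(\calC)$. It is prime, as one sees by multiplying lowest terms in $\bar A/\bar\fq$. Since $\calC$ is a maximal chain, $\bar\fq$ is annihilated by $\prod_{\sigma\in\calC}\bar x_\sigma\notin\bar\fq$. Hence $\bar A_{\bar\fq}$ is a field.

Let $\fq\subseteq\calR$ be the preimage of $\bar\fq$ and put $\calO=\calR_\fq$. The prime $\fq$ is $\Q^S$--homogeneous, and for $fz^{-\gamma}\in\calR$ we have
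\begin{equation}\label{eq:unit}
fz^{-\gamma}\notin\fq\iff\nu^t(f)=\gamma\in\Gamma(\calC).
\end{equation}
The elements $z^\gamma$, $\gamma\geq^t0$, are not zero divisors in $\calO$. They lie in its maximal ideal for $\gamma\neq0$.

\smallskip
\emph{Step 2: a Noetherian subring.} Let $P=\K[X_g\mid g\in\calG]$, and write $F(\xi)$ for the image of $F\in P$ under $X_g\mapsto\xi_g$. By \eqref{eq:triang}, the elements $z^\gamma F(\xi)$ with $\gamma\geq^t0$ span $\calR$, and those with $\gamma>^t0$ span $\fn$. So $P\to\bar A$ is surjective. Let $F_1,\ldots,F_k$ generate its kernel, and write each $F_i(\xi)\in\fn$ as a finite sum of elements $z^\gamma F(\xi)$ with $\gamma>^t0$. Let $H$ be the monoid generated by $\calG$ and by the exponents $\gamma$ occurring in these sums.

Let $\calR'\subseteq\calR$ be the $\K$--algebra generated by the $\xi_g$, $g\in\calG$, and the $z^\gamma$, $\gamma\in H$. It is finitely generated, and it contains $A$ because $x_g=z^g\xi_g$. Let $\fn'$ be the ideal of $\calR'$ generated by the $z^\gamma$ with $\gamma\in H\setminus\{0\}$. We have maps
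\[
P/(F_1,\ldots,F_k)\longrightarrow\calR'/\fn'\longrightarrow\bar A.
\]
The first is surjective and the composition is bijective, so $\calR'/\fn'=\bar A$. As $\bar A_{\bar\fq}$ is a field, $\fn'$ generates the maximal ideal of the Noetherian local ring $R=\calR'_{\fq\cap\calR'}$.

\smallskip
\emph{Step 3: the valuation.} Let $f\in A$. Expand $f$ in $R$ by Lemma~\ref{lem:expansion}, map the expansion to $\calO$, and factor out the monomial with the smallest exponent. We find that, in $\calO$, either $f=0$ or $f$ is $z^\gamma$ times a unit for some $\gamma\geq^t0$. By the end of Step 1 the two cases exclude each other and $\gamma$ is unique. Put $\nu_\calC(f)=\infty$ in the first case and $\nu_\calC(f)=\gamma$ in the second.

This map is additive on products. For $\gamma\geq^t0$ we have $\nu_\calC(f)\geq^t\gamma$ if and only if $f\in z^\gamma\calO$, so $\nu_\calC$ is a valuation. If $a=\nu^t(f)$ is finite, the factorization $f=z^a\cdot fz^{-a}$ and \eqref{eq:unit} prove (a). Positivity follows from (a).

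\smallskip
\emph{Step 4: proof of \textup{(b)} and \textup{(c)}.} Let $\gamma=\nu_\calC(f)$. There is $u\in\calR\setminus\fq$ such that $uf=0$ if $\gamma=\infty$, and $uf\in z^\gamma\calR$ otherwise. Choose a homogeneous component $pz^{-\alpha}$ of $u$ which is not in $\fq$. Then $p\in\Sigma_\calC$ and $\nu_\calC(p)=\alpha$. In the first case $pf=0$. In the second case $pfz^{-\alpha-\gamma}\in\calR$, so
\[
\nu^t(pf)\geq^t\alpha+\gamma=\nu_\calC(pf).
\]
Here $pf\neq0$, because its value is finite, and (a) gives $pf\in\Sigma_\calC$. This proves (b).

By (a) and (b) the value group is $L_\calC$. Each element of the prime $\nu_\calC^{-1}(\infty)$ is annihilated by an element outside it, so this prime is minimal. Finally let $\nu_\calC(f)=\nu_\calC(f')\neq\infty$, and choose $p\in\Sigma_\calC$ with $pf,pf'\in\Sigma_\calC$. Then $\nu^t(pf)=\nu^t(pf')$, so $\nu^t(pf-cpf')>^t\nu^t(pf)$ for some $c\in\K$. By (a), $\nu_\calC(f-cf')>\nu_\calC(f)$.
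\end{proof}

\subsection{Estimate of valuations}
The following maximum principle reduces the estimate of a valuation on the whole basis to its estimate on the elements $x_\sigma$, $\sigma\in S$.

\begin{lemma}\label{lem:max}
Let $(x_a)$ be a $t$--basis and let $w$ be a valuation, for the order $\leq^t$, which is not identically $\infty$ on $A_+$. Then there is $\delta\in\Q^S$ such that
\begin{equation}\label{eq:max}
w(x_a)\geq^ta-(\deg a)\delta\qquad\text{for all }a\in\Gamma,
\end{equation}
with equality for at least one element of $S$. Moreover, equality holds for $a$ if and only if it holds for every $\rho\in\supp a$.
\end{lemma}
\begin{proof}
Let $\delta$ be the maximum of $(g-w(x_g))/\deg g$ over the $g\in\calG$ with $w(x_g)\neq\infty$. Such $g$ exist since the $x_g$ generate $A$. Then $w(m_e)\geq^te-(\deg e)\delta$ for all $e$, and \eqref{eq:max} follows from \eqref{eq:triang}.

Given $a$, choose $n>0$ with $na\in\N^S$. By \eqref{eq:straight} there is $c\in\K^*$ such that
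\[
x_a^n-c\prod_{\rho\in\supp a}x_\rho^{na(\rho)}\ \in\sum_{e>^tna,\ \deg e=n\deg a}\K x_e.
\]
On the right hand side $w$ is strictly larger than $n(a-(\deg a)\delta)$. So one of the two terms on the left has exactly this value if and only if the other does. This is the last claim. Applying it to an element $g\in\calG$ that attains the maximum, we get equality for an element of $S$.
\end{proof}

From now until the end of this section, $(x_a)_{a\in\Gamma}$ is a straightening basis.

\begin{lemma}\label{lem:prime}
Let $\fp$ be a prime ideal not containing $A_+$. Then the set $\{\rho\in S\mid x_\rho\notin\fp\}$ has a greatest element $\tau(\fp)$, and $I_{\tau(\fp)}\subseteq\fp$.
\end{lemma}
\begin{proof}
Fix a linearization and apply Lemma~\ref{lem:max} to the valuation which is $\infty$ on $\fp$ and $0$ elsewhere. Let $\tau\in S$ give equality, so that $x_\tau\notin\fp$ and $\delta=\tau/\deg\tau$. If $x_e\notin\fp$ then $e\leq^t(\deg e)\delta$, so $\supp e$ has no element larger than $\tau$.

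Now let $x_a\notin\fp$. Then $x_\tau x_a\notin\fp$, so $x_e\notin\fp$ for some $e\lsgeq\tau+a$. By Lemma~\ref{lem:orders}(a), $\max\supp e$ is an upper bound of $\{\tau\}\cup\supp a$. Hence $\max\supp e=\tau$ and $\supp a\subseteq S_{\leq\tau}$.
\end{proof}

\subsection{Uniqueness and the quasi-valuation}
For a maximal chain $\calC:\sigma_0<\cdots<\sigma_N$, let $V_j\subseteq\Q^\calC$ be the span of $\sigma_0,\ldots,\sigma_j$. A non-negative element of $\Q^\calC\cup\{\infty\}$ outside $V_j$ is larger than every element of $V_j$. So a non-negative valuation $w:A\to\Q^\calC\cup\{\infty\}$ defines prime ideals
\begin{equation}\label{eq:primes}
\fp_j=\{f\in A\mid w(f)\notin V_j\},\qquad\fp_N\subseteq\cdots\subseteq\fp_0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $S$ be a finite poset, $\Gamma$ a fan of monoids and $(x_a)_{a\in\Gamma}$ a straightening basis of $A$.
\begin{itemize}
\item[(a)] For each maximal chain $\calC$ there is exactly one non-negative valuation $\nu_\calC:A\to\Q^\calC\cup\{\infty\}$ with $\nu_\calC(x_\sigma)=\sigma$ for all $\sigma\in\calC$. For every linearization, it is the valuation of Theorem~\ref{thm:exist}.
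\item[(b)] For $a\in\Gamma$ we have $\nu_\calC(x_a)\lsgeq a$, with equality if and only if $\supp a\subseteq\calC$.
\item[(c)] For every linearization we have $\min_\calC\nu_\calC=\nu^t$, the minimum being taken for $\leq^t$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Fix a linearization $\leq^t$. Theorem~\ref{thm:exist} gives existence. Let $w$ be any valuation as in the statement, and consider its primes \eqref{eq:primes}. We have $x_{\sigma_i}\in\fp_j$ exactly when $i>j$. We claim that
\begin{equation}\label{eq:tau}
\tau(\fp_j)=\sigma_j\qquad\text{for }0\leq j\leq N.
\end{equation}
Certainly $\tau(\fp_j)\geq\sigma_j$. Equality holds for $j=N$ because $\sigma_N$ is maximal in $S$. If it holds for some $j>0$, then $\fp_j\subseteq\fp_{j-1}$ and $x_{\sigma_j}\in\fp_{j-1}$ give $\sigma_{j-1}\leq\tau(\fp_{j-1})<\sigma_j$. Since $\sigma_j$ covers $\sigma_{j-1}$, the claim follows.

Next we show that $w(x_\rho)\geq^t\rho$ for all $\rho\in S$. We may assume that $\rho\notin\calC$ and $w(x_\rho)\neq\infty$. Let $j\geq0$ be minimal with $w(x_\rho)\in V_j$. Then $\rho<\sigma_j$ by \eqref{eq:tau}, and in particular $j>0$. By minimality of $j$ and non-negativity of $w$, the coefficient of $\sigma_j$ in $w(x_\rho)$ is positive. Hence $w(x_\rho)>^t\rho$.

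Now apply Lemma~\ref{lem:max} to $w$. Since \eqref{eq:max} is an equality for an element of $S$, we get $\delta\leq^t0$. Taking $a=\sigma_0$ in \eqref{eq:max} we get $\delta\geq^t0$. So $\delta=0$, that is, $w(x_a)\geq^ta$ for all $a$. By the last claim of that lemma, equality holds for $a\in\Gamma(\calC)$. Therefore $w$ agrees with $\nu^t$ on $\Sigma_\calC$, and Theorem~\ref{thm:exist}(b) shows that $w$ is the valuation constructed there.

(b) By (a), the valuation $\nu_\calC$ satisfies Theorem~\ref{thm:exist}(a) for all linearizations at once.

(c) This follows from Theorem~\ref{thm:exist}(a), since every non-zero element lies in some $\Sigma_\calC$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:LS}, the path basis is a straightening basis and $\bar A$ is the discrete LS algebra. A positive valuation is non-negative, as $A_0=\K$. So all claims follow from Theorems~\ref{thm:main} and \ref{thm:exist}.
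\end{proof}

\begin{remark}
Theorem A contains the estimate of \cite[Theorem 5.4]{CFL1}. Suppose that $\supp\pi\not\subseteq\calC$ and $\nu_\calC(x_\pi)\neq\infty$. Put $\epsilon=\max(\supp\pi\setminus\calC)$, and let $h$ be minimal with $\sigma_h>\epsilon$. The function $\nu_\calC(x_\pi)-\pi$ is negative at $\epsilon$, so by \eqref{eq:order} its restriction to $\{\sigma_h,\ldots,\sigma_N\}$ is $>0$. Moreover, its value at $\sigma_h$ lies in $M^{-1}\Z$, where $M$ is the least common multiple of the bonds at $\sigma_h$. These two facts give that estimate.
\end{remark}

\section{From Quasi-valuations to LS Algebras}\label{sec:converse}

We now show that, for a saturated fan, a $t$--basis can be corrected to a straightening basis. The valuations are kept fixed while the linearization is changed by one transposition at a time.

Let $\Gamma$ be saturated, let $(x_a)$ be a $t$--basis of $A$, and let $\nu_\calC$ be the valuations given by Theorem~\ref{thm:exist}. For any linearization $\leq^s$ put $\mu^s=\min_\calC\nu_\calC$, the minimum being taken for $\leq^s$. Thus $\mu^t=\nu^t$. We call a family $(y_a)_{a\in\Gamma}$, with $y_0=1$ and $y_a\in A_{\deg a}$, \emph{$s$--adapted} if
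\[
\nu_\calC(y_a)\geq^sa\quad\text{for all $a$ and $\calC$, with equality when }a\in\Gamma(\calC).
\]
The family $(x_a)$ is $t$--adapted. For an $s$--adapted family we have
\begin{equation}\label{eq:adapted}
\mu^s\Big(\sum c_ay_a\Big)=\min\nolimits_{\leq^s}\{a\mid c_a\neq0\},
\end{equation}
as one sees by using a chain containing the support of the smallest index. So the $y_a$ are linearly independent, and they form a basis because $\dim A_r=|\Gamma_r|$. Further $\mu^s(y_ay_b)\geq^sa+b$, with equality if $a+b\in\Gamma$. Hence an $s$--adapted family is an $s$--basis.

\begin{lemma}\label{lem:swap}
For every linearization $\leq^s$ there exists an $s$--adapted family.
\end{lemma}
\begin{proof}
Any two linearizations are connected by transpositions of consecutive incomparable elements. So let $(y_a)$ be $s$--adapted, let $\sigma<^s\tau$ be consecutive and incomparable, and let $\leq^{s'}$ be obtained by exchanging them. It suffices to construct an $s'$--adapted family. Put $U=\{\rho\in S\mid\rho>^s\tau\}$, and write $a_U$ for the restriction of $a$ to $U$, extended by zero.

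\smallskip
\emph{Step 1: the correction.} If $a(\sigma)=0$, put $y'_a=y_a$. Suppose that $a(\sigma)>0$, so that $a(\tau)=0$. Let $r=\deg(a+\tau)$, and define
\[
W=\sum_{e\in\Gamma_r,\ e_U>^sa_U}\K y_e,\qquad E=\{e\in\Gamma_r\mid e_U=a_U,\ e(\tau)>1\},\qquad W'=W+\sum_{e\in E}\K y_e.
\]
We claim that $y_\tau y_a\in W'$. If $y_e$ occurs in this product then $e\geq^sa+\tau$. Suppose that $y_e\notin W$. Then $e_U=a_U$ and $e(\tau)\geq1$. As $\supp e$ is a chain, $e(\sigma)=0<a(\sigma)$. So $e(\tau)=1$ would give $e<^sa+\tau$. Hence $e\in E$, as claimed.

For $e\in E$ we have $e-\tau\in\Gamma$, because $\Gamma$ is saturated, and $e-\tau>^sa$. The product $y_\tau y_{e-\tau}$ is a non-zero multiple of $y_e$ plus a combination of elements $y_{e'}$ with $e'>^se$, all of which lie in $W'$. So these products form a basis of $W'/W$. Therefore we can choose
\[
y'_a\in y_a+\sum_{e\in E}\K y_{e-\tau}\qquad\text{such that}\qquad y_\tau y'_a\in W.
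\]
We have only added elements with larger index, so $(y'_a)$ is again $s$--adapted.

\smallskip
\emph{Step 2: the new family is $s'$--adapted.} Otherwise there are $a$ and $\calC$ such that $d=\nu_\calC(y'_a)-a$ is finite, $d>^s0$ and $d<^{s'}0$. This means that
\[
d_U=0,\qquad d(\tau)>0,\qquad d(\sigma)<0.
\]
Then $\nu_\calC(y'_a)$ is positive at $\tau$, so $\tau\in\calC$ and $\sigma\notin\calC$. It follows that $a(\sigma)=-d(\sigma)>0$, and Step 1 gives $y_\tau y'_a\in W$. Now $\nu_\calC(y_\tau y'_a)=\tau+a+d$ has restriction $a_U$ to $U$. But, since $(y_e)$ is $s$--adapted, every finite value of $\nu_\calC$ on $W$ has restriction strictly larger than $a_U$. This is a contradiction.
\end{proof}

It remains to find one family adapted to all linearizations. For balanced Seshadri stratifications the corresponding step is \cite[Theorem 2.17]{CFL3}; here we deduce it from Lemma~\ref{lem:orders}(b).

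\begin{theorem}\label{thm:converse}
Let $\Gamma$ be a saturated fan of monoids and let $(x_a)_{a\in\Gamma}$ be a $t$--basis of $A$ for one linearization. Then $A$ has a straightening basis $(y_a)_{a\in\Gamma}$ with
\[
y_a\in x_a+\sum_{e>^ta}\K x_e.
\]
It has the same leading coefficients, the same map $\nu^t$ and the same valuations $\nu_\calC$ as $(x_a)$.
\end{theorem}
\begin{proof}
Fix $a\in\Gamma$ and choose $\leq^s$ as in Lemma~\ref{lem:orders}(b). Let $y_a$ be the member with index $a$ of an $s$--adapted family. Let $\leq^{s'}$ be any linearization and put $b=\mu^{s'}(y_a)$. By Lemma~\ref{lem:swap} and \eqref{eq:adapted}, applied to $s'$, we have $b\in\Gamma$. Also $b\geq^sa$, since $b$ is one of the values $\nu_\calC(y_a)$. By the choice of $\leq^s$ we get $b\lsgeq a$. Thus $\nu_\calC(y_a)\geq^{s'}b\geq^{s'}a$ for all $\calC$.

The family $(y_a)$ obtained in this way is adapted to every linearization, so it is a straightening basis. Since $\nu^t(y_a)=\mu^t(y_a)=a$, a rescaling gives the required form. Such a unitriangular change preserves the leading coefficients and $\nu^t$. By Theorem~\ref{thm:exist}(b) it then preserves the $\nu_\calC$.
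\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem A shows that (i) implies (ii). Assume (ii). For each $\pi\in\LS$ the leaf of $\pi$ is one-dimensional and is represented in $A_{\deg\pi}$. So we may choose $x_\pi\in A_{\deg\pi}$ with $\nu(x_\pi)=\pi$, whose class corresponds to the basis element $\pi$ of the discrete algebra.

These elements have distinct values, so they are linearly independent and $\nu(\sum c_\pi x_\pi)=\min\{\pi\mid c_\pi\neq0\}$. They span $A$: subtracting a suitable multiple of $x_{\nu(f)}$ from a non-zero $f\in A_r$ increases its value, and $\LS_r$ is finite. The multiplication in $\gr_\nu(A)$ now shows that $(x_\pi)$ is a $t$--basis with all leading coefficients $1$, and $\nu=\nu^t$. By Theorem~\ref{thm:converse} and Lemma~\ref{lem:LS}, $A$ has a path basis with the same lowest term map. Finally $\nu=\min_\calC\nu_\calC$ by Theorem A(d).
\end{proof}

\begin{remark}
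Take $\deg\sigma=1$ and $\Gamma=\bigcup_\calC\N^\calC$. Let $J\subseteq\K[X_\sigma\mid\sigma\in S]$ be a homogeneous ideal, and use the reverse lexicographic term order in which the initial monomial of a form has the $\leq^t$--smallest exponent. Suppose that the initial ideal of $J$ is generated by the products of incomparable variables. Theorem~\ref{thm:converse} and the proof of Lemma~\ref{lem:LS} show that, after a unitriangular linear change of variables, the quotient by $J$ is an algebra with straightening laws on the opposite poset of $S$. Without a change of variables, the corresponding criterion asks for this initial ideal for all linearizations; see \cite{Co}.
\end{remark}

\begin{example}\label{ex:three}
Theorem~\ref{thm:converse} is false for non-saturated fans. Let $A=\K[u,v]/(uv(u+v))$ be the coordinate ring of three points $P_1,P_2,P_3$ of $\Pj^1$. Let $S$ be an antichain of three elements of degree $2$, linearized as $\sigma_1<^t\sigma_2<^t\sigma_3$. Let $\Gamma$ consist of all $r\sigma_i/2$, $r\in\N$, except $\sigma_3/2$. For $r>0$ let $x_{r\sigma_i/2}$ be a form of degree $r$ which vanishes at the $P_j$ with $j<i$, but not at $P_i$. Together with $1$, these forms are a $t$--basis. In a straightening basis we would have $y_{\sigma_1/2}\,y_{\sigma_2/2}=0$ by Lemma~\ref{lem:orders}(a). But $A$ has no relation of degree two.
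\end{example}

\section{Consequences}\label{sec:cons}

We begin with a rigidity statement: the elements $x_\sigma$, $\sigma\in S$, determine the whole standard monomial theory up to a triangular change of basis.

\begin{corollary}
Let $(x_a)_{a\in\Gamma}$ and $(x'_a)_{a\in\Gamma'}$ be straightening bases of $A$ over the same poset, with $x'_\sigma\in\K^*x_\sigma$ for all $\sigma\in S$. Then $\Gamma=\Gamma'$ and $x'_a\in\K^*x_a+\sum_{e\lsgneq a}\K x_e$ for all $a$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} the two bases have the same valuations $\nu_\calC$. Hence they have the same lowest term map for every linearization.
\end{proof}

In the rest of this section $A$ is an arbitrary LS algebra. By Theorem A(d) it is reduced, and so are the LS algebras $A/I_\tau$. The uniformizer in the next proof is the one used in \cite[Theorem 5.1]{CFL1}.

\begin{proposition}\label{prop:flag}
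Let $\fp_j$ be the primes \eqref{eq:primes} of the valuation $\nu_\calC$. Then $\fp_j$ is a minimal prime over $I_{\sigma_j}$. For $j\geq1$, the ring $(A/I_{\sigma_j})_{\fp_{j-1}}$ is a discrete valuation ring, in which $f\in A\setminus\fp_j$ has order
\[
\bond(\sigma_{j-1},\sigma_j)\cdot\nu_\calC(f)(\sigma_j).
\]
In particular $x_{\sigma_j}$ has order $\bond(\sigma_{j-1},\sigma_j)$.
\end{proposition}
\begin{proof}
By \eqref{eq:tau} we have $I_{\sigma_j}\subseteq\fp_j$. Replacing the values of $\nu_\calC$ on $\fp_j$ by $\infty$, we get a non-negative valuation of $A/I_{\sigma_j}$. By uniqueness it is the valuation of the chain $\sigma_0<\cdots<\sigma_j$. This proves the first claim, and it reduces the others to the case $j=N$.

Put $\sigma=\sigma_{N-1}$, $\tau=\sigma_N$, $\fp=\fp_{N-1}$, $n=\bond(\sigma,\tau)$ and $\eta=(1-\frac1n)\sigma+\frac1n\tau\in\LS_1$. Use a linearization whose two largest elements are $\sigma$ and $\tau$. Let $J_{\geq q}$ and $J_{>q}$ be the ideals spanned by the $x_a$ with $a(\tau)\geq q$ and $a(\tau)>q$, respectively. By Lemma~\ref{lem:orders}(a) we have $x_\sigma I_\sigma\subseteq J_{>0}\subseteq I_\sigma$. Since $x_\sigma\notin\fp$, and $\fp$ is minimal over the radical ideal $I_\sigma$, we get $\fp A_\fp=J_{>0}A_\fp$.

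Let $a\in\LS$ with $a(\tau)=q>0$, and take an integer $k\geq nq$. Modulo $J_{>q}$, the product $x_\sigma^kx_a$ is a combination of the $x_e$ with $e(\tau)=q$ and $e(\sigma)\geq k$. If such a path $e$ exists, then $nq$ is a positive integer and $e-nq\eta\in\LS$. Straightening $x_\eta^{nq}x_{e-nq\eta}$, and using descending induction on $e$ in each degree, we get $x_e\in x_\eta A+J_{>q}$. Hence
\[
J_{\geq q}A_\fp\subseteq x_\eta A_\fp+J_{>q}A_\fp\qquad\text{for all }q>0.
\]
The numbers $a(\tau)$ have bounded denominators, so $\fp A_\fp\subseteq x_\eta A_\fp+J_{\geq2}A_\fp$. Now $J_{\geq2}=x_\tau^2A\subseteq\fp^2$ by the canonical form, so $\fp A_\fp=x_\eta A_\fp$ by Nakayama's lemma. As $\fp_N\subsetneq\fp$, the ring $A_\fp$ has positive dimension, and so it is a discrete valuation ring. Finally $f\mapsto\nu_\calC(f)(\tau)$ is additive on products, vanishes outside $\fp$ and equals $1/n$ at $x_\eta$. This gives the formula.
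\end{proof}

Thus $\nu_\calC$ records the successive orders of vanishing along the flag of subvarieties defined by the $\fp_j$. All the valuations can also be described together, without mentioning chains or positivity. Let $\varepsilon_0<\cdots<\varepsilon_N$ be an abstract chain, regarded as the basis of $\Q^{N+1}$, and identify each $\Q^\calC$ with $\Q^{N+1}$ by $\sigma_j\mapsto\varepsilon_j$.

\begin{proposition}
Put $\theta_j=\sum_{\ell(\sigma)=j}x_\sigma$. Then $\calC\mapsto\nu_\calC$ is a bijection from the maximal chains of $S$ onto the valuations $w:A\to\Q^{N+1}\cup\{\infty\}$ with $w(\theta_j)=\varepsilon_j$ for $0\leq j\leq N$.
\end{proposition}
\begin{proof}
Modulo $I_\tau$ we have $\theta_{\ell(\tau)}=x_\tau$, and $\theta_i=0$ for $i>\ell(\tau)$. By Lemma~\ref{lem:prime}, for a prime $\fp\not\supseteq A_+$ the length of $\tau(\fp)$ is therefore the largest $i$ with $\theta_i\notin\fp$. In particular the $\theta_i$ generate an $A_+$--primary ideal, so $A$ is integral over $\K[\theta_0,\ldots,\theta_N]$.

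It follows that any $w$ as in the statement is non-negative. Let $\fp_j$ be its primes and put $\sigma_j=\tau(\fp_j)$. Then $\ell(\sigma_j)=j$ and $\sigma_{j-1}\leq\sigma_j$, so the $\sigma_j$ form a maximal chain $\calC$. Since $\theta_j-x_{\sigma_j}\in I_{\sigma_j}\subseteq\fp_j$, we have $w(x_{\sigma_j})=\varepsilon_j$. Hence $w=\nu_\calC$. Conversely, \eqref{eq:tau} shows that $\nu_\calC$ determines $\calC$, and the same congruence gives $\nu_\calC(\theta_j)=\varepsilon_j$.
\end{proof}

\begin{example}\label{ex:quartic}
Let $S$ be the poset $o<u_1,u_2<v_1,v_2<h$, with all bonds equal to $1$. Using the same letters for the variables, let
\[
A=\K[o,u_1,u_2,v_1,v_2,h]/(u_1u_2-v_1^2-v_2^2,\ v_1v_2-hu_1).
\]
The reverse lexicographic initial terms $u_1u_2$ and $v_1v_2$ are coprime, so the standard monomials form a basis. The two relations satisfy the order requirement, so $A$ is an LS algebra.

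It is a complete intersection of dimension $4$. The zero set of $u_1$ is $Z=\{u_1=v_1=v_2=0\}$, of dimension $3$, so $u_1$ is not a zero divisor. Hence $A\subseteq A[u_1^{-1}]=\K[o,u_1^{\pm1},v_1,v_2]$ is a domain. The Jacobian matrix has rank at most one along $Z$, so $A$ is singular in codimension one and its variety has no Seshadri stratification. Any system of weights gives the same weight to $v_1^2$ and $v_2^2$, so none is effective.

For the chain $\calC:o<u_2<v_1<h$, consider the monomial valuations in $o,u_1,v_1,v_2$ that have the standard values on $o$ and $v_1$, and whose values on $(u_1,v_2)$ are
\[
(2v_1-u_2,\ h+v_1-u_2)\qquad\text{and}\qquad(u_2+2v_1-2h,\ u_2+v_1-h),
\]
respectively. From $h=v_1v_2/u_1$ and $u_2=(v_1^2+v_2^2)/u_1$ we see that both have the standard values on all of $\calC$. The first is positive, so it is $\nu_\calC$. The second shows that positivity cannot be dropped from the uniqueness statement in Theorem A.
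\end{example}

\section{Application to Seshadri Stratifications and Schubert Varieties}\label{sec:appl}

\subsection{Normal stratifications}
Let $\K$ be algebraically closed. Let $A$ be the homogeneous coordinate ring of an embedded projective variety with a Seshadri stratification, with poset $S$ and extremal functions $f_\sigma$, and put $\deg\sigma=\deg f_\sigma$. Let $\calV_\calC$ be the valuations of \cite{CFL2}. For a linearization $\leq^t$, put $\calV^t=\min_\calC\calV_\calC$ and $\Gamma^t=\calV^t(A\setminus\{0\})$. We use the following results of \cite{CFL2}, stated for arbitrary linearizations in \cite[Lemma 2.10, Theorem 2.11 and Remark 2.13]{CFL3}.
\begin{itemize}
\item[(1)] $\calV^t(f_\sigma)=\sigma$, the set $\Gamma^t$ is a fan of monoids, and $\calV^t$ has at most one-dimensional leaves.
\item[(2)] Each $a\in\Gamma^t$ is the value of a homogeneous function, and any such function has degree $\deg a$.
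\item[(3)] $\calV^t(f)=\calV_\calC(f)$ if and only if $\supp\calV^t(f)\subseteq\calC$.
\item[(4)] $\calV^t(fg)=\calV^t(f)+\calV^t(g)$ if and only if the supports of $\calV^t(f)$ and $\calV^t(g)$ lie in a common chain.
\end{itemize}
The stratification is \emph{normal} for $\leq^t$ if $\Gamma^t$ is saturated. It is \emph{balanced} if $\Gamma^t$ is the same for all linearizations.

\begin{theorem}
A Seshadri stratification which is normal for one linearization is balanced, and hence normal for all linearizations.
\end{theorem}
\begin{proof}
Suppose that $\Gamma=\Gamma^t$ is saturated, and choose homogeneous functions $x_a$ with $\calV^t(x_a)=a$ and $x_0=1$. By (1), (2) and (4) they form a $t$--basis with $\nu^t=\calV^t$. By (3), $\calV_\calC$ agrees with $\nu^t$ on $\Sigma_\calC$, so $\calV_\calC=\nu_\calC$ by Theorem~\ref{thm:exist}(b). Theorem~\ref{thm:converse} gives a straightening basis indexed by $\Gamma$ with the same valuations. By Theorem~\ref{thm:main}(c), for every linearization $\leq^s$ the map $\calV^s$ is the lowest term map of this basis. So $\Gamma^s=\Gamma$.
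\end{proof}

Stratifications of LS-type are normal. So being of LS-type does not depend on the linearization, and the LS algebra structure constructed in \cite{CFL4} for balanced stratifications of LS-type exists for all stratifications of LS-type.

\subsection{Schubert varieties}
Let $\K$ be algebraically closed of characteristic zero, and let $A$ be the homogeneous coordinate ring of a Schubert variety $X(\tau)\subseteq\Pj(V_\lambda)$. By \cite[Theorem 7.1]{CFL1}, Littelmann's sections $p_\pi$ make $A$ an LS algebra of flag type over the Bruhat interval $W^\lambda_\tau$. The Schubert subvarieties and the extremal sections $p_\sigma$ also form a Seshadri stratification. The two resulting quasi-valuations are known to agree \cite[Section 7.3]{CFL1}. The same is true chain by chain.

\begin{theorem}
For every maximal chain $\calC$ in $W^\lambda_\tau$, the valuation constructed algebraically in \cite[Theorem 5.1]{CFL1} is equal to the valuation $\calV_\calC$ of the Seshadri stratification of $X(\tau)$.
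\end{theorem}
\begin{proof}
Both valuations take values in $\Q^\calC$, are positive, and send $p_\sigma$ to $\sigma$ for all $\sigma\in\calC$; see \cite[Theorem 5.1 and Section 7.3]{CFL1}. By Theorem A(a) they coincide.
\end{proof}

\begin{thebibliography}{CFL4}

\bibitem[Ch]{Ch} R.~Chiriv\`\i, \emph{LS algebras and application to Schubert varieties}, Transform. Groups \textbf{5} (2000), 245--264.

\bibitem[CFL1]{CFL1} R.~Chiriv\`\i, X.~Fang, P.~Littelmann, \emph{LS algebras, valuations and Schubert varieties}, arXiv:2203.12992.

\bibitem[CFL2]{CFL2} R.~Chiriv\`\i, X.~Fang, P.~Littelmann, \emph{Seshadri stratifications and standard monomial theory}, Invent. Math. \textbf{234} (2023); arXiv:2112.03776.

\bibitem[CFL3]{CFL3} R.~Chiriv\`\i, X.~Fang, P.~Littelmann, \emph{Seshadri stratifications and Schubert varieties: a geometric construction of a standard monomial theory}, arXiv:2207.08904.

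\bibitem[CFL4]{CFL4} R.~Chiriv\`\i, X.~Fang, P.~Littelmann, \emph{On normal Seshadri stratifications}, arXiv:2206.13171.

\bibitem[Co]{Co} A.~Conca, \emph{Linear spaces, transversal polymatroids and ASL domains}, J. Algebraic Combin. \textbf{25} (2007), 25--41.

\bibitem[DEP]{DEP} C.~De Concini, D.~Eisenbud, C.~Procesi, \emph{Hodge algebras}, Ast\'erisque \textbf{91} (1982).

\bibitem[FL]{FL} X.~Fang, P.~Littelmann, \emph{From standard monomial theory to semi-toric degenerations via Newton-Okounkov bodies}, arXiv:1709.09734.

\bibitem[JM]{JM} M.~Jonsson, M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012); arXiv:1011.3699.

\bibitem[Kn]{Kn} A.~Knutson, \emph{Balanced normal cones and Fulton-MacPherson's intersection theory}, Pure Appl. Math. Q. \textbf{2} (2006), 1103--1130.

\bibitem[MN]{MN} M.~Musta\c{t}\u{a}, J.~Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich-Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015); arXiv:1212.6328.

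\bibitem[Re]{Rees} D.~Rees, \emph{Valuations associated with ideals II}, J. London Math. Soc. \textbf{31} (1956), 221--228.

\end{thebibliography}

\end{document}
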